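\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{block}[thm]{}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{\bf Hurwitz spaces of Weyl group coverings of a curve of positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the irreducible components of the Hurwitz spaces of Galois coverings of a fixed curve of positive genus whose group is a Weyl group and whose local monodromies are reflections. The only invariant is the maximal unramified subcovering. We prove this for every irreducible Weyl group, every genus and every positive number of branch points, apart from finitely many cases of type $E$.
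\end{abstract}

\section*{Introduction}
Let $W$ be a Weyl group. A Galois covering of curves with group $W$ is called simply ramified if its local monodromies are reflections. Kanev proved in \cite{K1} that the simply ramified $W$-coverings of $\mathbb{P}^1$ with a given number of branch points in each class of reflections form an irreducible family. For the symmetric groups this is the theorem of Clebsch and Hurwitz.

Over a curve $Y$ of genus $g\geq 1$ the problem changes in two ways. A covering may have a nontrivial unramified subcovering, which is constant in families. Moreover the handles of $Y$ help to generate $W$, so the number $n$ of branch points may be as small as $2$, whatever the rank. For $W=S_d$ the Hurwitz spaces were shown to be irreducible by braid computations when $n\geq 2d-2$ (see \cite{GHS}, \cite{K2}), and the theorem of Gabai and Kazez \cite{GK} gives irreducibility for every $n>0$. It is natural to ask for a theorem which contains both \cite{K1} and \cite{GK}.

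Our main result, Theorem~\ref{main}, says that two simply ramified $W$-coverings of $Y$ with the same branching data lie in one component exactly when their maximal unramified subcoverings are equivalent. In particular the Hurwitz space is irreducible as soon as every class of reflections occurs. For the types $B_r,C_r,D_r,F_4,G_2$ we prove this for all $g\geq1$ and all $n>0$. For $E_r$, $r=6,7,8$, we prove it when $g\geq 2$ and $n\geq 4$, when $n\geq 2r$, and when $g\geq150$. This leaves finitely many triples $(W,g,n)$, all of type $E$: those with $g=1$, $n<2r$, and those with $n=2$, $2\leq g<150$. We expect the theorem to hold for them as well, but we have not proved it.

We mention the closest earlier work. Over $\mathbb{P}^1$, Douvropoulos and Lewis \cite{DL} extended Kanev's theorem to finite Coxeter groups and allowed one further branch point of parabolic quasi-Coxeter type. In positive genus Vetro \cite{Ve1,Ve2,Ve3} treated the types $B_r$ and $D_r$, also with a special fiber, under lower bounds on the branching which grow with $r$. Arbitrary groups with sufficiently many branch points are studied in \cite{KK}, and dihedral coverings of a varying curve in \cite{CLP}.

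We use the theorem of Gabai and Kazez throughout and do not reprove it. Proposition~\ref{pairing} is a version for surfaces of a lemma of Lewis and Reiner \cite{LR}, which was proved by a length argument in \cite{WY}. Its proof is modelled on the retraction of edges in the charts of \cite{CK}. The reduction of heights in Proposition~\ref{reduced} follows \cite{K1}, and the use of points of order two in type $D$ goes back to \cite{BF}.

\section{Hurwitz spaces and paired coverings}

\begin{block}\label{hur}
Let $Y$ be a smooth, projective, connected complex curve of genus $g\geq1$ and let $y_0\in Y$. Let $R$ be an irreducible root system with Weyl group $W$. The branching data $\underline n$ consist of a number $n$ if $R$ is simply laced, and otherwise of two numbers $n_s,n_\ell$ with sum $n$, counting the reflections in short and in long roots. We always assume $n>0$.

The points of $\HH_{W;\underline n}(Y,y_0)$ are the couples $(D,\rho)$, where $D\subset Y-y_0$ has $n$ elements and $\rho:\pi_1(Y-D,y_0)\to W$ is an epimorphism whose local monodromies are reflections of the prescribed classes. This variety is finite and \'etale over the configuration space of $Y-y_0$. Its quotient by conjugation is a dense open subset of the Hurwitz space $\HH_{W;\underline n}(Y)$ of connected $W$-coverings (see \cite{K3}, Section~2). Both spaces are smooth, so their irreducible components are their connected components. We call the empty space connected.
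\end{block}

\begin{thm}[\cite{GK}; for this formulation see \cite{Bu}]\label{GK}
For $d\geq2$ and $n>0$, the Hurwitz space of coverings of $Y$ of degree $d$ which are simply branched in $n$ points and have monodromy group $S_d$ is connected.
\end{thm}

\begin{block}\label{setting}
We need a relative version of these spaces. Let $\Phi$ be a root system in a Euclidean space $V$, with $(\alpha|\alpha)=2$ for every root. It may be reducible and need not span $V$. Let $U$ be its span, $\Lambda$ its root lattice and $N=W(\Phi)$. Let $H\subset O(V)$ be a finite group which contains $N$ and permutes $\Phi$ transitively. Fix a chamber $C$ and let $Q$ be its stabilizer, so that $H=N\rtimes Q$. Fix a finite set $Z\subset Y-y_0$ and an epimorphism $\psi:\pi_1(Y-Z,y_0)\to Q$.

By a \emph{covering} we mean a finite set $D\subset Y-Z-y_0$ together with a lift $\rho:\pi_1(Y-Z-D,y_0)\to H$ of $\psi$, such that the local monodromies at $D$ are reflections of $N$ and each local monodromy at $Z$ preserves some chamber. It is \emph{full} if $\rho$ is onto. Equivalently, the conjugates in the image of $\rho$ of the local monodromies at $D$ generate $N$. Let $\HH_n(\Phi,\psi)$ be the space of full coverings with $|D|=n$. Two coverings are \emph{braid-equivalent}, written $\sim$, if one is obtained from the other by moving the points of $D$.

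We use the following standard facts (cf.\ \cite{Bo}). The subsystem generated by a set of roots consists of all roots in the lattice they span. The stabilizer in $N$ of a vector is generated by reflections. Pairwise obtuse vectors in an open half-space are linearly independent, and if they are roots they form a base of the subsystem they generate; here obtuse means that the inner product is $\leq0$. The roots with coefficient $1$ at a given simple root form one orbit of the group generated by the other simple reflections.
\end{block}

\begin{dfn}
A \emph{pair} is a disc in $Y-Z$ which contains exactly two points of $D$ and has trivial boundary monodromy. Its two local monodromies equal one reflection $s_\alpha$, and we call $\pm\alpha$ its root. A covering is \emph{paired} if $D$ is contained in $m=n/2$ disjoint pairs.
\end{dfn}

Outside the pairs, $\rho$ is given by a lift $\varphi:\pi_1(Y-Z,y_0)\to H$ of $\psi$. We move the pairs close to $y_0$ and denote the covering by $(\varphi;\alpha_1,\ldots,\alpha_m)$. The order of the roots does not matter. \emph{The image of $\varphi$ is always denoted by $G$}, and that of $\varphi'$ by $G'$. Let $\Psi(\alpha_1,\ldots,\alpha_k)$ be the root system generated by the orbits $G\alpha_1,\ldots,G\alpha_k$. The covering is full if and only if $G\alpha_1,\ldots,G\alpha_m$ span $\Lambda$. A pair is \emph{spare} if the covering obtained by deleting it is full.

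\begin{lem}\label{moves}
\begin{enumerate}
\item Up to braid-equivalence, $\alpha_i$ may be replaced by $h\alpha_i$ for every $h\in\langle G,s_{\alpha_j}: j\neq i\rangle$. In particular the root of a spare pair is arbitrary.
\item A braid-equivalence remains valid if the same pairs are added to both sides. The same holds for a handle without branch points whose two monodromies commute.
\item The class of a full paired covering is stable under conjugation by $N$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) move the $i$-th pair along a loop. For (ii) put the added pairs or handles in a neighborhood of $y_0$ which the moving points avoid. Moving one point of the $i$-th pair around $y_0$ conjugates $\rho$ by $s_{\alpha_i}$. By (i) the stabilizer of the class contains the $G$-conjugates of these reflections, and they generate $N$.
\end{proof}

Let $x\subset Y-Z$ be a simple closed curve, joined to $y_0$ by an arc, and let $a=\varphi(x)$. If $z$ commutes with $a$, one may cut the local system along $x$ and glue it again by $z$. We call this \emph{twisting} along $x$ by $z$. If $x=a_i$ belongs to a standard system of generators $a_1,b_1,\ldots,a_g,b_g$, twisting multiplies $\varphi(b_i)$ by $z$ and keeps the other values.

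\begin{lem}\label{twist}
Let $\varphi'$ be the twist of $\varphi$ along $x$ by $z$. Then $(\varphi;\alpha)\sim(\varphi';\alpha)$ in each of the following cases:
\begin{enumerate}
\item $a\alpha=\pm\alpha$ and $z=s_\alpha$;
\item $a^2=1$, $(\alpha|a\alpha)=0$ and $z=s_\alpha s_{a\alpha}$;
\item $a=s_\gamma a'$, where $\gamma\in\Phi$, $(\alpha|\gamma)=\pm1$ and $a'$ fixes $\alpha$ and $\gamma$, and $z=s_\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
Bring one point of the pair next to $x$, and let $x'$ be a parallel curve on the other side of this point. Its monodromy is $as_\alpha$. Moving the point $k$ times around the annulus has the effect of the Dehn twists $T_{x'}^kT_x^{-k}$. If $(as_\alpha)^k$ commutes with $s_\alpha$, the result is paired, with root $\alpha$, and $\varphi$ is twisted by $(as_\alpha)^ka^{-k}$. Take $k=1,2,3$ respectively.
\end{proof}

\begin{block}\label{marking}
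Remove small discs around the points of $Z$ and triangulate the rest of $Y$, with $y_0$ as a vertex and with the points of $D$ in the interiors of distinct triangles. A covering defines a flat bundle with fiber $V$. Choose a chamber in the fiber over each vertex. The \emph{length} of an edge is the number of mirrors which separate the chambers at its ends, after transport along the edge. By the condition at $Z$ we may choose the chambers so that the boundary edges have length zero.

Suppose a point of $D$ lies next to an edge, and the mirror of its local monodromy $t$ separates the two chambers $C_1,C_2$. Push the point across the edge. The new length is the distance from $C_1$ to $tC_2$, which is smaller than the old one, and the other lengths do not change. We call this a \emph{shortening move}.
\end{block}

\begin{pro}\label{pairing}
Every covering can be made paired by shortening moves and by motions inside triangles. Every covering is braid-equivalent to a paired one in which no $\alpha_i$ is orthogonal to the fixed space $U^G$.
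\end{pro}
\begin{proof}
We shrink the pairs already formed and ignore them. We keep the following condition: one triangle contains at most two unpaired points, and every other triangle at most one. If a triangle contains two unpaired points with equal reflections, they form a new pair. Otherwise consider the triangle with two unpaired points or, if there is none, any triangle with one.

The reflections of these points generate a group $N_0$ of type $A_1$, $A_1\times A_1$ or $A_2$, and the boundary monodromy is an element $w\neq1$ of $N_0$. Transporting along the boundary we get chambers $C_0,C_1,C_2,C_3=wC_0$ in one fiber. Some mirror of $N_0$ separates $C_0$ from $wC_0$, hence some $C_i$ from $C_{i+1}$. By braid moves inside the triangle we make its reflection the local monodromy of one of the points. We slide this point along the boundary to the corresponding edge and make a shortening move. The condition is preserved and the total length drops, so the process ends with a paired covering.

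Now take a paired covering of least total length in the given class. Move a pair along an edge path, transporting its root. If the root had opposite signs on the chambers at the ends of some edge, a shortening move followed by the above process would lower the total length. So all roots of $G\alpha_i$ have the same sign on the chamber over $y_0$. Their average, which is the projection of $\alpha_i$ to $U^G$, is therefore nonzero.
\end{proof}

\begin{pro}\label{reduced}
Every full covering is braid-equivalent to a paired one such that the orbits $G\alpha_i$ lie in an open half-space, roots in different orbits are obtuse, and either the projections of $\alpha_1,\ldots,\alpha_m$ form a basis of $U^G$, or $G$ fixes a regular vector which is positive on the $\alpha_i$.
\end{pro}
\begin{proof}
Choose a paired covering in the class with $\dim U^G$ maximal. Suppose $\alpha_i\perp U^G$, and apply Proposition~\ref{pairing} to $(\varphi;\alpha_i)$. Its monodromy group fixes $U^G$ pointwise. So we get $(\varphi';\alpha_i')$ with $U^{G'}\supset U^G$, where $\alpha'_i$ is orthogonal to $U^G$ but not to $U^{G'}$. By Lemma~\ref{moves}(ii) this contradicts maximality.

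Fix a general $v\in U^G$ and choose the signs so that $(v|\alpha_i)>0$. Keeping $\varphi$, minimize $\sum(v|\alpha_i)$ by the moves of Lemma~\ref{moves}(i). Suppose $\alpha\in G\alpha_i$, $\beta\in G\alpha_j$, $i\neq j$, $(\alpha|\beta)=1$ and $(v|\alpha)\geq(v|\beta)$. Replacing $\alpha_i$ by $s_\beta\alpha=\alpha-\beta$ would lower the sum. Hence roots in different orbits are obtuse. If the $m$ orbits are distinct, their averages are pairwise obtuse and positive on $v$, and they span $U^G$, so they form a basis. If two orbits coincide, one pair is spare. Its root is arbitrary, so no root is orthogonal to $v$.
\end{proof}

\begin{cor}\label{many}
Let $\bar r$ be the number of orbits of $Q$ on the simple roots. If $n$ is even and $n\geq2\bar r$, then $\HH_n(\Phi,\psi)$ is nonempty and connected.
\end{cor}
\begin{proof}
Conjugate the covering just constructed so that $v\in\overline C$. If $wq\in G$ with $w\in N$, $q\in Q$, then $v$ and $qv$ are dominant and $N$-conjugate, so $q$ and $w$ fix $v$. As $v$ is general, $w$ fixes $U^G$ pointwise, and thus $U^G\subset U^Q$. The space $U^Q$ has dimension $\bar r\leq m$ and contains regular vectors. So $v$ is regular in both cases of the proposition, and $\varphi=\psi$.

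For $q\in Q$ one cannot have $(\alpha|q\alpha)=1$, since $\alpha-q\alpha$ would be a root of height zero. So the union of the orbits is pairwise obtuse, and it is the set of simple roots. We keep one pair for each orbit. The remaining pairs are spare, so the class is unique. This normal form also proves existence.
\end{proof}

\begin{block}\label{shapiro}
Let $Z=\emptyset$ and let $M$ be one of the $k$ irreducible components of $\Phi$. Its stabilizer defines an unramified covering $Y'\to Y$ of degree $k$. It acts on $M$ through a group $W(M)\rtimes\Gamma$, where $\Gamma$ consists of diagram automorphisms, and $\psi$ induces $\psi':\pi_1(Y')\to\Gamma$. By Shapiro's lemma (\cite{Se}, I.5.8), the lifts of $\psi$ up to conjugation by $N$ correspond to the lifts of $\psi'$ up to conjugation by $W(M)$.

Full coverings of $Y$ with $n$ branch points correspond to full coverings of $Y'$ with $n$ branch points whose images in $Y$ are distinct and different from $y_0$. This last condition removes only a proper analytic subset. By Lemma~\ref{moves}(iii) we conclude that \emph{if $\HH_n(M,\psi')$ is connected, or nonempty, then so is $\HH_n(\Phi,\psi)$.}
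\end{block}

\section{Root systems of types $A$ and $D$}

\begin{block}\label{typeA}
Let $\Phi=A_{d-1}$, $d\geq3$, $H\subset\Aut(\Phi)=S_d\times\{\pm1\}$ and $Z=\emptyset$. A full covering is the product of a covering with group $S_d$ and the fixed character $\psi$. Hence $\HH_n(\Phi,\psi)$ is connected, by Theorem~\ref{GK} and Lemma~\ref{moves}(iii). For an epimorphism $\xi:\pi_1(Y)\to\ZZ$ let $c^\xi$ denote the homomorphism $x\mapsto c^{\xi(x)}$. The covering $(c^\xi;e_j-e_k,\ldots,e_j-e_k)$ has group $S_d$ if $c$ is a $d$-cycle with $c(j)=k$, or a $(d-1)$-cycle which fixes $j$.
\end{block}

\begin{block}\label{typeD}
Let $\Phi=D_r$, $r\geq4$, $Z=\emptyset$ and $H\subset W(B_r)=E\rtimes S_r$, where $E$ is the group of sign changes. Let $E_0=E\cap N$. We regard $\psi$ as a class in $H^1(Y,\FF_2)$. Let $\bar\rho$ be the monodromy of a simple, possibly unramified, covering $p:X\to Y$ of degree $r$ with group $S_r$. Its lifts which are coverings in the sense of \S\ref{setting} correspond, up to conjugation by $E$, to the classes $\eta\in H^1(X,\FF_2)$ with $p_*\eta=\psi$.

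No subgroup of index two of $S_r$ contains $S_{r-1}$, so $p^*$ is injective and $p_*$ is onto. If $g\geq2$ then $\dim\ker p_*\geq(r-1)(2g-2)>2g$, so some $\eta$ with $p_*\eta=\psi$ is not a pull-back.

A proper subsystem of $D_r$ whose Weyl group maps onto $S_r$ has the form $\{e_j-e_k\}$ after a change of signs of the basis vectors. We call such a basis a \emph{frame}. The normalizer of this subsystem is $S_r\times\{\pm1\}$. So a ramified lift fails to be full exactly when $\eta$ is a pull-back. It is then the product of a character $\chi:\pi_1(Y)\to\{\pm1\}$ and an $S_r$-covering, and by \S\ref{typeA} its class depends only on $n$, on $\chi$ and on the frame.

Represent this class, for $n=2$, by $(\chi c^\xi;e_j-e_k)$, and replace the root by $e_j+e_k$. The orbit of the new root shows the following.

(a) If $c$ is an $(r-1)$-cycle fixing $j$, the new covering is not full. It has the same character, and $e_j$ is reversed in the frame.

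(b) Let $c$ be an $r$-cycle with $c(j)=k$. If $r$ is odd, the new covering is full. If $r$ is even, it is not full. Its frame is obtained by alternating the signs along $c$, and its character is $\chi\cdot(-1)^\xi$.

For even $r$ these two operations connect all frames and all characters.
\end{block}

\begin{pro}\label{propD}
In the situation of \S\ref{typeD} the space $\HH_n(\Phi,\psi)$ is connected.
\end{pro}
\begin{proof}
By \S\ref{typeA} we may move the branch points so that $\bar\rho$ becomes any prescribed $S_r$-covering.

Step 1.\; \emph{The case $g=1$, $n=2$.} Here $X$ has genus $2$. Identify homology and cohomology with coefficients $\FF_2$. Then $K=\ker p_*$ has dimension $2$, and $K^\perp$ is the image of $p^*$. An arc joining the two points of a pair of $\bar\rho$ lifts to a cycle $v\in K$, and the half twist along the arc acts by $\eta\mapsto\eta+(\eta\cdot v)v$.

Let $x$ be a nonseparating simple curve. Take $\bar\rho=(c^\xi;e_1-e_2)$ with $c=(1\,2\cdots r)$ and $\xi(x)=1$. A parallel curve $x'$ passing between the two branch points lifts to two circles $X_1,X_2$ of degrees $1$ and $r-1$, and $v$ meets each of them once. The twist $T_{x'}^{r-1}$ fixes $\bar\rho$, so it yields a second such cycle $v'=v+(r-1)X_1+X_2$.

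If $r$ is odd, then $H^1(X,\FF_2)=K\oplus K^\perp$ and $v\cdot v'=1$. The two transvections act transitively on the classes $p^*\psi+\kappa$, $0\neq\kappa\in K$, which are the full ones. If $r$ is even, then $K=K^\perp$, so full coverings exist only for $\psi\neq0$. The cycles $v,v'$ are nonzero and $v+v'=p^*x$. Varying $x$ we get all three nonzero elements of $K$. Two of them have product $1$ with every element of $p_*^{-1}(\psi)$, so the action on this coset of $K$ is transitive.

It remains to see that the class is stable under conjugation by $W(B_r)$, which in these cases is generated by $N$, $G$ and $-1$. As $G$ is abelian, conjugation by $h\in G$ only replaces $\alpha$ by $h\alpha$. So Lemma~\ref{moves} applies.

Step 2.\; \emph{The case $g\geq2$, $n=2$.} Choose standard generators such that $\psi$ vanishes on the handles $i\geq2$, and take $\bar\rho$ trivial on these handles. Their monodromies lie in $E_0$ and commute. Hence the first handle, with the branch points, carries a covering $\rho_1$ of a torus, which we make paired. Call an element of $E_0$ central if it is $\pm1$. If $u=\rho(a_i)$ is not central, Lemma~\ref{twist}(ii) multiplies $\rho(b_i)$ by the sign change at $\{j,k\}$, provided $u_j\neq u_k$ and the pair has root $e_j\pm e_k$. These sign changes generate $E_0$. Whether or not $\rho_1$ is full, we can give its pair such a root for any $j\neq k$. Thus

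\smallskip
(*) \emph{if one monodromy of a handle $i\geq2$ is not central, the other can be changed arbitrarily in $E_0$.}
\smallskip

Suppose the covering stays full when the $i$-th handle is deleted. Then the pair can be given any root, by Lemma~\ref{moves}(ii),(iii). We make $\rho(b_i)=1$, by (*) if $\rho(a_i)$ is not central and by Lemma~\ref{twist}(i) if it is. Then we make $\rho(a_i)=1$ by Lemma~\ref{twist}(i). So such a handle can be made trivial or, reversing the moves, can be given any values in $E_0$.

If $\rho_1$ is full, we make the other handles trivial and apply Step~1. If it is not, some monodromy $u$ of a handle $i\geq2$ is not central. Replacing the root $\alpha$ by $u\alpha$ performs operation (a) of \S\ref{typeD} for any $j$, or operation (b) for any $\xi$, on $\rho_1$. For odd $r$ this makes $\rho_1$ full. For even $r$, by Step~1, $\rho_1$ is full if and only if $\psi\neq0$.

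So let $r$ be even and $\psi=0$. The first handle together with any handle having a noncentral monodromy carries a full covering. We may therefore arrange that the second handle has a noncentral monodromy, and then make the handles $i\geq3$ trivial. By (*) we arrange $\rho(a_2)=1$, $\rho(b_2)=u_0$, for a fixed noncentral $u_0$. Finally (a) and (b) give $\rho_1$ the standard frame and the trivial character. This determines the class.

Step 3.\; \emph{The case $n\geq4$.} By induction the paired coverings with a spare pair lie in one class. Take $\bar\rho=(c^\xi;e_1-e_2,\ldots,e_1-e_2)$. The transposition $(12)$ lifts to two commuting reflections, so two of the branch points form a pair for $\rho$. If deleting it leaves a full covering we are done. Otherwise the rest is given by a frame and a character, and the deleted pair has root $e_j+e_k$, where $j,k$ may be chosen freely.

If $n\geq6$, put the rest in the form of \S\ref{typeA}. Then one of its pairs is spare for the whole covering. Let $n=4$. If $g\geq2$, represent the rest by $(\chi\varphi;e_1-e_2)$ with $\varphi$ onto $S_r$. Its pair is again spare. If $r$ is odd the same follows from (b). If $g=1$ and $r$ is even, there are no full coverings with two branch points, so every class is given by a frame and a character as above. Exchanging the roles of the two pairs performs (a) and (b), so these classes coincide.
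\end{proof}

\begin{block}\label{basis}
Let $\psi:\pi_1(Y)\to S_3$ have transitive image. Choose standard generators such that $\sgn\psi$ is trivial on all of them except possibly $b_g$. If $\psi(b_g)$ is odd, the surface relation gives $\psi(a_g)=1$. So every handle has cyclic image, and some handle has image of order $3$. After a change of generators we may assume that $\psi(a_i)=1$ for all $i$ and that $\psi(b_1)$ has order $3$.
\end{block}

\begin{pro}\label{triality}
Let $\Phi=D_4$ and $H\subset\Aut(\Phi)$, so that $Q\subset S_3$. Suppose $Z$ lies in a disc, $\psi$ is trivial on its boundary, and the restriction of $\psi$ to its complement has transitive image. Then $\HH_n(\Phi,\psi)$ is nonempty and connected for every even $n>0$.
\end{pro}
\begin{proof}
By Corollary~\ref{many} we may assume $n=2$. Let $\delta_0$ be the central simple root, $\delta_1,\delta_2,\delta_3$ the others, and $s_0,\ldots,s_3$ their reflections. All curves $x$ below avoid the disc. By Proposition~\ref{pairing} we may assume that the covering is $(\varphi;\alpha)$ and that $G$ fixes a dominant vector $v\neq0$. Then $G\subset N_v\rtimes Q$, and the set of simple roots orthogonal to $v$ is $Q$-stable. It is not empty, because an orbit of $Q$ cannot span $\Lambda$. So there are two cases.

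Case 1.\; $G\subset\langle s_0\rangle\times Q$. Then $\varphi=s_0^\chi\psi$ for a character $\chi$ with values in $\FF_2$. An element which sends $\delta_0$ to $-\delta_0$ preserves no chamber, so $\chi\in H^1(Y,\FF_2)$. The covering is full if and only if $\chi\neq0$ and $\pm\alpha$ is one of the six roots $\delta_i$, $\delta_i+\delta_0$, $i=1,2,3$. These then form one orbit of $G$, because $\ker\chi$ contains no subgroup of index $3$. In particular full coverings exist.

Let $x$ be a simple curve such that $\psi(x)$ fixes some $\delta_i$, $i\geq1$. By Lemma~\ref{twist}(iii) we may apply to $\chi$ the transvection $T_x$. If $\psi$ has image of order $3$ outside the disc, every nonzero class modulo $2$ contains such a curve, by the Chinese remainder theorem. Otherwise every class on which $\sgn\psi$ is nontrivial does. For any other class $y\neq0$ there is one of these with $x\cdot y=1$, and $T_y=T_xT_{x+y}T_x$. So we obtain all transvections, and all $\chi\neq0$ give the same class.

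Case 2.\; $G\subset\langle s_1,s_2,s_3\rangle\rtimes Q$. We reduce this to Case~1. The root $\alpha$ may be taken among the eight roots with coefficient $1$ at $\delta_0$, and we scale $v$ so that $(v|\alpha)=1$. These roots are the vertices of a cube, in which adjacent vertices have product $1$. Let $\chi$ be the character which records whether the two inscribed tetrahedra are exchanged. It is unramified at $Z$, since the local monodromies there fix a vertex. A tetrahedron consists of orthogonal roots and does not span $\Lambda$, so $\chi\neq0$. As $G$ contains an element of order $3$, the orbit $G\alpha$ has $6$ or $8$ elements.

There is a nonseparating simple curve $x$ such that $\chi(x)\neq0$, $\psi(x)\neq1$ and $\psi$ is transitive on $Y-x$. Indeed, use the generators of \S\ref{basis}. If $\chi$ is nonzero on the first handle, take $x$ in it. Otherwise $\chi(y)\neq0$ for a generator $y$ of another handle. Take $x=y$ if $\psi(y)\neq1$, and a band sum of $y$ and $b_1$ if $\psi(y)=1$. The element $a=\varphi(x)$ exchanges the tetrahedra and is not the antipodal map. It sends at most four vertices to their antipodes, and the others to adjacent vertices. So we may assume that $\alpha'=a\alpha$ satisfies $(\alpha|\alpha')=1$.

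Put the pair in an annulus around $x$, with local monodromies $t_1=t_2=s_\alpha$. The lower boundary, a middle curve separating the two points, and the upper boundary have monodromies $a$, $at_1$ and $at_1t_2$. Outside the annulus $v$ is a flat section. Let $v_-,v_+$ be its values on the two boundaries, both initially equal to $v$. Move the second point once around the annulus. This is a Dehn twist along the middle curve, composed with one along the upper boundary which does not affect $t_1,t_2,v_\pm$. It gives
\[
(t_1,t_2)=(s_\alpha,s_{\alpha'}),\qquad v_-=v,\qquad v_+=as_\alpha v=v-\alpha'.
\]
A braid move now gives $(t_1,t_2)=(s_{\alpha-\alpha'},s_\alpha)$. Here $t_1$ fixes $v_-$ and $t_2$ fixes $v_+$. So the flat section extends to the complement of the new middle curve $\ell$. Its limits on the two sides of $\ell$ are $v$ and $s_{\alpha'}v$, and the monodromy $as_{\alpha-\alpha'}$ of $\ell$ fixes $\alpha'$.

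Over $Y$ cut along $\ell$, the three root lines orthogonal to the section form a triple covering $Y_3$, which is connected by the choice of $x$. The roots on these lines form a double covering of $Y_3$ branched in two points. Let $C'$ be the unique chamber whose closure contains $v$ and for which $\alpha'$ is simple. The chambers $C'$ and $s_{\alpha'}C'$, on the two sides of $\ell$, trivialize the double covering over $\partial Y_3$. Moving a branch point along a loop in $Y_3$ changes the double covering by the corresponding element of $H_1(Y_3,\FF_2)=H^1(Y_3,\partial Y_3;\FF_2)$. So we can join the two points into a pair in such a way that the trivialization extends over the complement of the pair. The new $\varphi$ has a flat chamber over $Y-\ell$, which is reflected in its central wall across $\ell$. This is Case~1.
\end{proof}

\begin{thm}\label{classical}
Suppose $Z=\emptyset$ and the components of $\Phi$ are of type $A$ or $D$. Then $\HH_n(\Phi,\psi)$ is connected. It is nonempty if $g\geq2$ and $n>0$ is even.
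\end{thm}
\begin{proof}
By \S\ref{shapiro} we may assume that $\Phi$ is irreducible and $H\subset\Aut(\Phi)$. Apply Corollary~\ref{many} for $A_1$, and \S\ref{typeA}, \S\ref{typeD} and Propositions~\ref{propD} and~\ref{triality} in the other cases.
\end{proof}

\section{Root systems of type $E$}

In this section $\Phi=E_r$, $H=W=W(\Phi)$ and $Z=\emptyset$. The simple roots $\delta_1,\ldots,\delta_r$ are numbered as in \cite{Bo}: the nodes $1,3,4,\ldots,r$ form a chain, and $2$ is joined to $4$. Let $P_k$ be the parabolic subgroup obtained by omitting $\delta_k$. A root system, or its Weyl group, is \emph{classical} if its components are of type $A$ or $D$.

A covering $(\varphi;\alpha)$ is full with respect to $\Psi=\Psi(\alpha)$ and the group $\langle G,s_\alpha\rangle$. If $\Psi$ is classical, Theorem~\ref{classical} allows us to replace it by any $(\varphi';\alpha')$ which generates $\Psi$ and has $\varphi'\equiv\varphi$ modulo $W(\Psi)$. The other pairs are not affected. We use this freedom to make $G'$ large.

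\begin{block}\label{sat}
A \emph{rotation} is an element of order $3$ in the Weyl group of a subsystem $A_2$. Let $G$ permute the components of a subsystem $\Psi$ transitively. We say that $G$ \emph{saturates} $\Psi$ if $\Psi$ is generated by subsystems $A_2$ whose rotations lie in $G$. In this case
\begin{equation}\label{eq}
\ZZ[G]\beta\supset\Psi\quad\text{for every root $\beta$ not orthogonal to $\Psi$.}
\end{equation}
Indeed, let $c$ be a rotation of a subsystem $A_2$ which is not orthogonal to $\beta$. Then $\beta$ or $\beta-c\beta$ is a root of this subsystem, so $\ZZ[c]\beta$ contains it. Continue through the subsystems $A_2$ which generate one component.
\end{block}

\begin{lem}\label{lift}
Let $g\geq2$. Let $W(\Psi)\rtimes Q$ be contained in a proper parabolic subgroup $P$ of $W$, where $Q$ preserves a chamber of $\Psi$ and permutes its components transitively. Suppose these are classical of rank $\geq2$. Then every epimorphism $\psi:\pi_1(Y)\to Q$ has a lift $\varphi:\pi_1(Y)\to W(\Psi)\rtimes Q$ whose image saturates $\Psi$.
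\end{lem}
\begin{proof}
We use the notation $M,k,Y',\Gamma$ of \S\ref{shapiro}. As $\Psi$ has rank $\leq7$, either $k=1$, or $k\leq3$ and $M$ is $A_2$ or $A_3$.

Suppose first that $M=D_4$ and $3$ divides $|\Gamma|$. Choose generators for $\psi'$ as in \S\ref{basis}, and multiply $\psi(b_1)$ by $s_0$ and $\psi(b_2)$ by $s_1$ on the left. The image of $G$ in $W(M)\rtimes\Gamma$ contains $s_0$, $\psi'(b_1)$ and $s_1s_0s_1$, hence all of $W(M)$. Triality is not induced by any $W(D_j)$, so $M$ lies in a component $E_6$ or $E_7$ of $P$. The roots of $P$ orthogonal to $M$ then form a sum of systems $A_1$, so the kernel of $Q\to\Gamma$ is a $2$-group. Therefore $G\cap W(M)$ is normal in $W(M)$ of index a power of $2$, and it contains all rotations.

In the remaining cases $M$ is $A_{d-1}$ or $D_d$. A lift is given by a homomorphism $u:\pi_1(Y')\to S_d$ and, in type $D$, by a class $\eta$ as in \S\ref{typeD}. We take $u$ onto, and $\eta$ not a pull-back. It then suffices that $G$ contain one rotation of $M$, for the translates of its subsystem generate an invariant subsystem of $M$ whose Weyl group maps onto $S_d$, and this must be $M$.

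If $d\geq5$, the kernel of $Q\to\Gamma$ lies in a Weyl group of rank $\leq3$, so $|Q|$ is prime to $5$. The image of $G\cap W(M)$ in $S_d$ is normal of index prime to $5$, so it contains the $3$-cycles. A suitable power of a preimage of a $3$-cycle is a rotation.

Let $d=3$ or $4$. We first choose an epimorphism $\bar u:\pi_1(Y')\to S_3$. It is given by a nontrivial sign character $\chi$ and a nonzero class in
\[
H^1(Y',\FF_3(\chi))=H^1(Y,I),\qquad I=\operatorname{Ind}\FF_3(\chi).
\]
This space has dimension at least $k(2g-2)\geq2k$. If $k>1$, take $\chi$ not pulled back from $Y$. By Frobenius reciprocity $I$ then has no submodule or quotient of dimension one, so it is irreducible. Let $L\subset\ker\psi$ be the subgroup acting trivially on $I$. We claim that, for a suitable $\chi$, some class has nonzero restriction to $L$.

If all restrictions vanish, then $\dim H^1(F,I)\geq2k$, where $F=\pi_1(Y)/L$ is an extension of $Q$ by a $2$-group. Let $F_0\subset F$ be the kernel of the action on $I$. A Sylow $3$-subgroup of $F/F_0$ is trivial or permutes three coordinates cyclically, so $H^1(F/F_0,I)=0$. Thus $\dim\Hom_F(F_0,I)\geq2k$. As $\dim\operatorname{End}_F(I)\leq k$, the group $F_0$ maps onto $I^2$. So $3^{2k}$ divides $|Q|$, and $3^{3k}$ divides $|P|$. But $3^5$ does not divide $|P|$, which proves the claim for $k>1$. For $k=1$, failure for two different characters would give four chief factors of order $3$, and again $3^5$ would divide $|P|$.

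For such a class $L$ maps onto $I$. If $d=4$, lift $\bar u$ to an epimorphism onto $S_4=\FF_2^2\rtimes S_3$ by means of a nonzero class in $H^1(Y',\FF_2^2)$, which exists because $Y'$ has genus $\geq2$. Now $3^k$ divides $|G\cap W(\Psi)|$. So $G$ contains a Sylow $3$-subgroup of $W(\Psi)$, and with it a rotation of $M$.
\end{proof}

\begin{block}\label{diag}
Let $G$ act on a subsystem $D_j$ by signed permutations. We call the action \emph{diagonal} if it preserves every axis. Suppose it is diagonal, some pair has a root whose projection to the span of $D_j$ is $(\pm\frac12,\ldots,\pm\frac12)$, and $\varphi(x)=s_{e_1-e_2}s_{e_1+e_2}$ for a nonseparating simple curve $x$. The root is orthogonal to exactly one of $e_1\pm e_2$. By Lemma~\ref{twist}(iii) we may twist along $x$ by the reflection in the other, and the action ceases to be diagonal.
\end{block}

\begin{pro}\label{four}
If $g\geq2$, then $\HH_{W;4}(Y,y_0)$ is connected.
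\end{pro}
\begin{proof}
Let $P$ be a maximal parabolic subgroup. A full covering $(\varphi;\alpha,\beta)$ is a \emph{$P$-covering} if $\langle G,s_\alpha\rangle\subset P$. By fullness this group fixes no nonzero vector in the span of the roots of $P$, and $\beta$ is not orthogonal to $\Psi(\alpha)$. If $P=P_k$, the coefficient of $\beta$ at $\delta_k$ is $\pm1$, so we may choose the base so that $\beta=\delta_k$.

A $P$-covering is \emph{non-abelian} if $W(\Psi(\alpha))$ is. It is \emph{standard} if $P=P_2$ and $\Psi(\alpha)$ is the whole system $A_{r-1}$ of $P_2$. The standard coverings lie in one class, by \S\ref{typeA} and Lemma~\ref{moves}. We show that every class contains one.

Step 1.\; \emph{Every class contains a non-abelian $P$-covering for some $P$.} Apply Proposition~\ref{reduced}. As $G\neq1$, we have $\dim V^G=2$, and either pair may serve as the first pair of a $P$-covering. If each of the two orbits consisted of orthogonal roots, their union would be a base preserved by $G$. This is impossible.

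Step 2.\; \emph{A non-abelian $P$-covering is braid-equivalent to one in which either $\Psi(\alpha)$ is of type $E$, or $\Psi(\alpha)$ is a whole component of $P$ and the first pair is spare. The root $\alpha$ stays in the same component.} If $\Psi=\Psi(\alpha)$ is classical, we may replace $\varphi$ by the lift of Lemma~\ref{lift}. The lattice $\ZZ[G]\beta$ contains $\Psi$ by \eqref{eq}, so it equals $\Lambda$ and the first pair is spare. If $\Psi$ is not a whole component, replace $\alpha$ by a root of that component which is neither in $\Psi$ nor orthogonal to it. By \eqref{eq} this enlarges $\Psi(\alpha)$, and we repeat.

Step 3.\; \emph{Let $(\varphi;\alpha,\delta_k)$ be a $P_k$-covering such that $M=\Psi(\alpha)$ is a classical component of $P_k$. Let $\delta_l\in M$, and suppose the system $M'$ generated by the other simple roots of $M$ is either empty, or irreducible of rank $\geq2$ and not orthogonal to $\delta_k$. Then the class contains a $P_l$-covering $(\varphi';\delta_k,\delta_l)$ in which $\Psi(\delta_k)$ is the whole root system of $P_l$.}

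By Lemma~\ref{lift} we can replace the component of $\varphi$ in the direct factor $W(M)$ by a homomorphism to $W(M')$, so that $G'$ saturates $M'$. If $M'$ is empty we take the trivial homomorphism. Then $G'\delta_l$ generates $M$, so $(\varphi;\alpha)\sim(\varphi';\delta_l)$. The lattice $\ZZ[G']\delta_k$ lies in the root lattice of $P_l$, contains $M'$, and spans $\Lambda$ together with $M$. So it is the root lattice of $P_l$.

Step 4.\; \emph{If $P=P_k$ is classical, a non-abelian $P$-covering is braid-equivalent to a standard one.} Here $k\leq6$. Apply Step~2. If $k=2$ we are done, and if $k=1$ we apply Step~3 with $l=2$. If $k=3$, give the spare pair the root $\delta_1$; Step~3 with $l=1$ leads to the case $k=1$. If $k=4$ or $5$, give it the root $\delta_2$ and apply Step~3 with $l=2$. For $k=5$ note that $G$ acts transitively on the five letters of the component $A_4$ containing $\delta_2$, so $\Psi(\delta_2)$ is this component.

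Let $k=6$. If $\Psi(\alpha)$ is the component $D_5$, apply Step~3 with $l=2$. Otherwise $r=8$ and $\Psi(\alpha)$ is the component $A_2$. Suppose the action on $D_5$ is not diagonal. A nontrivial permutation of five axes sends some set of two axes to one which meets it in one axis. So we can give the spare pair a root in $D_5$ for which the covering is non-abelian, and Step~2 gives $\Psi(\alpha)=D_5$.

Suppose the action is diagonal. As $G\beta$ spans $\Lambda$, the vectors $\beta-h\beta$, $h\in G$, span the root lattice of $P$. The $D_5$-part of $\beta-h\beta$ is a sum of $\pm e_i$ over the signs changed by $h$. Reducing modulo $2$ we see that $G$ induces all even sign changes. Their group is a quotient of $H_1(Y,\FF_2)$, so $s_{e_1-e_2}s_{e_1+e_2}$ is the $D_5$-part of $\varphi(x)$ for a nonseparating simple curve $x$. Replace the $A_2$-part of $\varphi$ by an epimorphism onto $S_3$ which is trivial on $x$. The new image contains a rotation of $A_2$, so the first pair is still spare. Now \S\ref{diag}, applied to the full covering $(\varphi;\beta)$, leads to the non-diagonal case.

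By Steps 1, 2 and 4 it remains to treat the $P$-coverings with $\Psi(\alpha)$ of type $E$. Apply Proposition~\ref{pairing} to $(\varphi;\alpha)$. Then $G$ fixes a vector $v$ in the span of $\Psi(\alpha)$ with $(v|\alpha)\neq0$, and $\dim V^G=2$. Conjugating the base by $P$, we make $v$ dominant for $P$. Exactly one simple root $\delta_k$ of $P$ is not orthogonal to $v$. We have $G\subset P\cap P_k$, and $G$ fixes no nonzero vector in the span of the roots of this group. In particular it is transitive on the letters of each of its components of type $A$. If $v$ lies in a component $E_6$ of $P$, replacing $v$ by $-v$ exchanges the cases $k=1,6$ and the cases $k=3,5$.

Step 5.\; \emph{The case $r=8$, $P=P_7$.} Here $\langle G,s_\alpha\rangle=P$, so we may take $\beta=\delta_7$, and we may assume $k\in\{2,3,4,6\}$. The root $\delta_7$ lies in a component of $P_k$ of type $A$. Its letters form two orbits of $G$, one of size $2$ and the other of size $6,5,3$ or $1$, and $\delta_7$ joins them. As the sizes differ, the roots of $G\delta_7$ are not pairwise orthogonal. So $(\varphi;\delta_7,\alpha)$ is a non-abelian $P_k$-covering, and Step~4 applies.

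Step 6.\; \emph{The case $r=7$ or $8$, $P=P_r$.} We may take for $\beta$ any root in the orbit $(P\cap P_k)\delta_r$. This is clear if $\Psi(\alpha)=E_{r-1}$. Otherwise $r=8$ and $\Psi(\alpha)=E_6$, and some element of $G$ reverses the line orthogonal to $E_6$ in the span of $E_7$. The $56$ roots with coefficient $1$ at $\delta_8$ then form two orbits of $\langle G,s_\alpha\rangle$, of sizes $54$ and $2$, the second being orthogonal to $\Psi(\alpha)$. The root $\beta$ lies in the first. So does $(P\cap P_k)\delta_8$, because $(v|\delta_8)\neq0$.

If $2\leq k\leq r-2$, the node $r-1$ is an end of a component of $P\cap P_k$ of type $A$. So $(\varphi;\delta_r,\alpha)$ is a non-abelian $P_k$-covering, and Step~4 applies.

If $k=1$, then $P\cap P_1=W(D_{r-2})$, and the possible roots $\beta$ project to the vectors $\pm e_i$. If $G$ moves an axis, choose $\beta$ on it. Then $(\varphi;\beta,\alpha)$ is a non-abelian $P_1$-covering. Suppose the action is diagonal. The root $\alpha$ is neither orthogonal to $v$ nor fixed by $G$, so it projects to $(\pm\frac12,\ldots,\pm\frac12)$. The orbit $G\alpha$ is not pairwise obtuse, since no group permutes a base of type $E$ transitively. So $(\alpha|h\alpha)=1$ for some $h\in G$, and $h$ changes exactly two signs. As $\varphi$ factors through $H_1(Y,\FF_2)$, \S\ref{diag} applies and leads to the non-diagonal case.

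If $k=r-1$ and $r=7$, replace $v$ by $-v$. There remains $r=8$, $k=7$. Here $G\subset W(E_6)$ fixes $\beta=\delta_8$. So $G\alpha$ spans the lattice $E_7$, and up to sign it lies among the $27$ roots of $E_7$ with coefficient $1$ at $\delta_7$. The group $G$ fixes none of these, so it is not a $2$-group. The stabilizer of $\alpha$ in $\pi_1(Y)$ is not contained in the kernel of $\pi_1(Y)\to H_1(Y,\FF_2)$. For otherwise the two subgroups, of indices $\leq27$ and $\geq16$, would coincide, and $G$ would be a $2$-group.

Choose $\chi\in H^1(Y,\FF_2)$ nonzero on this stabilizer, and put $\varphi'=s_\beta^\chi\varphi$. Theorem~\ref{classical} gives $(\varphi;\beta)\sim(\varphi';\beta)$. Now $\ZZ[G']\alpha$ contains $\alpha-s_\beta\alpha=\pm\beta$, so the second pair is spare. The group $G$ contains an element $h$ of order $3$ or $5$. By \cite{Ca} it is a product of rotations in orthogonal planes or a Coxeter element of a subsystem $A_4$, so $(\gamma|h\gamma)=-1$ for some $\gamma\in E_6$. Then $(\varphi';\gamma,\alpha)$ is a non-abelian $P_7$-covering, and Steps~2 and~5 complete the proof.
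\end{proof}

\begin{pro}\label{geqfour}
If $g\geq2$ and $n\geq4$, then $\HH_{W;n}(Y,y_0)$ is connected.
\end{pro}
\begin{proof}
By Proposition~\ref{four} and Corollary~\ref{many} we may assume $3\leq m<r$. By induction on $m$ it suffices to find a spare pair. Apply Proposition~\ref{reduced}. As $G\neq1$, the projections of the $\alpha_i$ are independent. As $\Phi$ is irreducible, two of the orbits, say the first two, are not orthogonal. Then $\Psi=\Psi(\alpha_1,\alpha_2)$ has rank $<r$, and $\langle G,s_{\alpha_1},s_{\alpha_2}\rangle$ is transitive on it.

The space $\HH_4(\Psi,\psi)$ which contains $(\varphi;\alpha_1,\alpha_2)$ is connected, and $\HH_2(\Psi,\psi)$ is nonempty. For classical $\Psi$ this is Theorem~\ref{classical}. For $\Psi=E_6,E_7$ the group $\Aut(\Psi)$ is generated by $W(\Psi)$ and $-1$, so as in \S\ref{typeA} we may assume $\psi$ trivial. Then Proposition~\ref{four} applies, and $(\varphi';\delta_2)$ is full if $\varphi'$ maps onto the subgroup $P_2$ of $W(\Psi)$. In both cases $(\varphi;\alpha_1,\alpha_2)\sim(\varphi';\alpha,\alpha)$ for some $\varphi'$ and $\alpha$, which gives a spare pair.
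\end{proof}

The pigeonhole argument in the next proof is borrowed from \cite{DT}.

\begin{pro}\label{large}
If $g\geq150$, then $\HH_{W;2}(Y,y_0)$ is connected.
\end{pro}
\begin{proof}
Fix a subsurface $\Sigma$ of genus $r$ with connected boundary through $y_0$. We claim that a full covering $(\varphi;\alpha)$ is braid-equivalent to one with $G=W$ and with the same restriction of $\varphi$ to $\Sigma$. The number $|W|$ has at most $22$ prime factors, counted with multiplicity. So $G$ is already the image of a subsurface of genus $\leq30$, with connected boundary, which contains $\Sigma$. Its complement contains loops $x_1,\ldots,x_{120}$ such that every product $x_{i+1}\cdots x_j$ is represented by a nonseparating simple curve. As $W$ has at most $120$ reflections, two of the roots $\varphi(x_1\cdots x_j)\alpha$, $0\leq j\leq120$, agree up to sign. So Lemma~\ref{twist}(i) applies to one of these curves. The new image contains $G$ and $s_\alpha$, which proves the claim.

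Choose the triangulation of \S\ref{marking} so that $\Sigma$ is a subcomplex. When $G=W$, the pair can be brought to any edge with any root. If an edge of $\Sigma$ has positive length, shorten it, make the covering paired by Proposition~\ref{pairing}, and apply the claim again. The total length in $\Sigma$ drops each time, so we reach a covering with $G=W$ and $\varphi$ trivial on $\Sigma$. By Lemma~\ref{twist}(i) we arrange $\varphi(a_i)=1$, $\varphi(b_i)=s_{\delta_i}$ on the $r$ handles of $\Sigma$.

Now choose new chambers so that $\partial\Sigma$ has length zero, and shorten the edges outside $\Sigma$ in the same way. No shortening move crosses $\partial\Sigma$, so $\varphi$ does not change on $\Sigma$ and $G$ remains $W$. In the end $\varphi$ is trivial outside $\Sigma$. This determines the class.
\end{proof}

\section{Irreducibility of Hurwitz spaces}

\begin{block}\label{quot}
We return to the notation of \S\ref{hur}. Let $N\subset W$ be the normal subgroup generated by the classes of reflections which occur in $\underline n$. For a covering $X\to Y$ in $\HH_{W;\underline n}(Y)$, the quotient $X/N\to Y$ is the maximal unramified subcovering. If $R$ is simply laced, or if $n_s,n_\ell>0$, then $N=W$. Otherwise $W/N$ is $S_2$ for $G_2$ and $S_3$ for $F_4$. For $B_r$ it is $S_r$ if $n_\ell=0$ and $S_2$ if $n_s=0$. The type $C_r$ has the same group as $B_r$, with the two lengths exchanged.
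\end{block}

\begin{thm}\label{main}
Let $R$ be an irreducible root system of rank $r$ with Weyl group $W$, let $Y$ have genus $g\geq1$, and let $n>0$. If $R$ is of type $E$, assume that $g\geq2$ and $n\geq4$, or that $n\geq2r$, or that $g\geq150$.
\begin{enumerate}
\item Two coverings $X,X'$ belong to the same irreducible component of $\HH_{W;\underline n}(Y)$ if and only if the unramified $W/N$-coverings $X/N$ and $X'/N$ are equivalent. The same holds for pointed coverings and $\HH_{W;\underline n}(Y,y_0)$.
\item If $R$ is simply laced, or if $n_s,n_\ell>0$, both spaces are irreducible when nonempty.
\item If $g\geq2$, the spaces are nonempty if and only if the entries of $\underline n$ are even. Every connected unramified $W/N$-covering then occurs.
\end{enumerate}
\end{thm}
\begin{proof}
It suffices to treat the pointed space. The homomorphism $\pi_1(Y,y_0)\to W/N$ is constant on its components. The entries of $\underline n$ must be even, because each class of reflections has its own sign character.

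For types $A$ and $D$ apply Theorem~\ref{classical}. For type $E$ apply Corollary~\ref{many} and Propositions~\ref{geqfour} and~\ref{large}. If $g\geq2$, a full covering of this type is $(\varphi;\delta_2,\ldots,\delta_2)$ with $\varphi$ onto $P_2$.

Let $R$ be $B_r$, $F_4$ or $G_2$. Let $\Phi$ be the system of roots of one length which occurs in $\underline n$, suitably scaled. For $B_r$ take the short roots if $n_s>0$. Put $H=W$, so that $Q$ is a symmetric group. The reflections of the other length are exactly the elements which lie over transpositions of $Q$ and preserve a chamber of $\Phi$. Indeed they have this property, and the elements of one coset of $W(\Phi)$ which preserve a chamber are conjugate. Hence the coverings with a given set $Z$ of branch points of the other length and a given quotient $\psi$ form one of the spaces of \S\ref{setting}.

If $Z=\emptyset$, Theorem~\ref{classical} applies. If $Z\neq\emptyset$, then $\psi$ is a simply branched covering with full symmetric group, and the couples $(Z,\psi)$ form a nonempty connected space (\S\ref{typeA}, Corollary~\ref{many}). Moving the other branch points out of the way, we may therefore prescribe $(Z,\psi)$. For $B_r$ and $G_2$ we have $\Phi=A_1^r$ and $\Phi=A_2$ respectively, and Corollary~\ref{many} applies with $\bar r=1$. For $F_4$ we have $\Phi=D_4$. We take $\psi$ in the paired form of \S\ref{typeA}, with $c$ a $3$-cycle, and apply Proposition~\ref{triality}.
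\end{proof}

\begin{cor}
Let $R=R^{(1)}\sqcup\ldots\sqcup R^{(k)}$ be an arbitrary root system. Suppose each component either has no branch points or satisfies, with its own branching data, the hypothesis of Theorem~\ref{main}. Then part (i) of the theorem holds for $W(R)$.
\end{cor}
\begin{proof}
A monodromy homomorphism is onto if and only if it is onto modulo $N=\prod N^{(i)}$ and each of its $k$ components is onto. So the pointed coverings with a given quotient modulo $N$ form an open subset of a product of irreducible varieties, namely the subset where the $k$ branch loci are disjoint.
\end{proof}

\end{document}
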